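\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^2}
\DeclareMathOperator{\vol}{vol}

\title[Prescribed multiplicities and a count of monomials]{On the degree of curves with prescribed multiplicities: a proof by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo, Monserrat, Moreno-\'Avila and P\'erez-Callejo bounded from below the degree of a plane curve with prescribed multiplicities at the centers of a divisorial valuation. We obtain their theorem, with a better constant, from the definition of the volume of the valuation and division with remainder. We also give a short proof of their bound on self-intersections, again with a better constant.
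\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The first and main one is to give an elementary proof of the degree bound of Galindo, Monserrat, Moreno-\'Avila and P\'erez-Callejo \cite{GMMP} for plane curves through a chain of infinitely near points. The second is to do the same for their bound on the self-intersection of curves on the surface obtained by blowing up the chain. We work over an algebraically closed field $k$ of any characteristic.

The degree bound is motivated by Nagata's problem and its valuative version \cite{Minimal}, but it needs no generality assumption on the points. Let $\nu$ be a divisorial valuation centered at a closed point of $\PP$, with maximal ideal $\mathfrak m$. Let $\mathcal C_\nu=\{p_1,\ldots,p_n\}$ be its configuration of centers and $(v_i)_{i=1}^n$ its sequence of multiplicities. Write $\bar\beta_0(\nu)=v_1$, and let $t(\nu)$ be the largest value of $\nu$ on a line. Put $\delta_0(\nu)=-1$ if $n=1$ (that is, if $\nu$ is the $\mathfrak m$-adic valuation), and
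\[
\delta_0(\nu)=\max\left\{0,\left\lceil
\frac{\vol(\nu)^{-1}-2\bar\beta_0(\nu)t(\nu)}{t(\nu)^2}\right\rceil\right\}
\quad\text{if } n\geq 2 .
\]

\begin{thmA}[\cite{GMMP}]
For all non-negative integers $m_1,\ldots,m_n$, every plane curve $C$ passing through $(\mathcal C_\nu,(m_i)_{i=1}^n)$, in the sense of Definition \ref{def}, satisfies
\[
\deg(C)\geq\frac{1}{\bar\beta_0(\nu)+(1+\delta_0(\nu))\,t(\nu)}\sum_{i=1}^n v_im_i .
\]
\end{thmA}

The proof in \cite{GMMP} transfers $\nu$ and $C$ to the Hirzebruch surface $\mathbb F_{\delta_0(\nu)}$. There the characterization of non-positive at infinity valuations \cite[Theorem 3.6]{Hirz} supplies a nef divisor, which is intersected with the new curve.

Our proof uses no auxiliary surface and no intersection theory. In suitable coordinates, a line of value $t(\nu)$ is $x=0$, and a curve of degree $d$ not containing it has an equation $f$ which is monic of degree $d$ in $y$. The products $x^if^jy^l$ with $l<d$ then span $k[x,y]$, and counting those of small value gives
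\begin{equation}\label{key}
\vol(\nu)\leq\frac{d}{\nu(x)\,\nu(f)} .
\end{equation}
Theorem A follows at once, with its denominator replaced by
\[
\max\left\{t(\nu),\ \vol(\nu)^{-1}/t(\nu)\right\},
\]
which is strictly smaller whenever $n\geq2$ (\emph{Theorem} \ref{th1}). This number also bounds the Seshadri-type constant $\hat\mu(\nu)$ (\emph{Corollary} \ref{cor}), with equality for infinitely many valuations.

The second result belongs to Harbourne's asymptotic approach to bounded negativity \cite[Section 1.3]{Harb}. Let $\tilde C$ denote the strict transform of a plane curve $C$ on the blowup $X_\nu$ of $\PP$ at $\mathcal C_\nu$.

\begin{thmB}[\cite{GMMP}]
Every integral plane curve $C$, other than the tangent line of $\nu$ when there is one, satisfies
\[
\frac{\tilde C^2}{\deg(C)^2}\geq-(1+\delta_0(\nu)).
\]
\end{thmB}

In \cite{GMMP} this rests on a description of the cone of curves of a blown-up Hirzebruch surface, and so does the later extension to all rational surfaces \cite{Weighted}. We prove a sharper inequality (\emph{Theorem} \ref{th2}) by intersecting $C$ with the transforms of a single line.

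The ingredients of our proofs have earlier sources. Expansion in powers of a monic polynomial is a basic device of valuation theory \cite{MacLane}, and the lattice point count is the one that computes the volume of a monomial valuation (cf.\ \cite{ELS}). We do not claim the inequality \eqref{key} itself as new. Over $\mathbb C$, it can be deduced from B\'ezout's theorem together with either the theory of skewness of Favre and Jonsson \cite[Chapter 3]{FJ} or an inequality for dual exceptional divisors due to Garc\'ia Barroso, Gonz\'alez P\'erez and Popescu-Pampu \cite{GGP} and generalized by Gignac and Ruggiero \cite[Proposition 1.10]{GR}. The case $\vol(\nu)^{-1}\leq t(\nu)^2$ of Corollary \ref{cor} is contained in work of Galindo and Monserrat \cite{GM}. None of these results is used here. Our observation is that \eqref{key} comes directly from the definition of volume and that it implies Theorem A.

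Section \ref{sec2} fixes the notation. Sections \ref{sec3} and \ref{sec4} prove Theorems A and B, independently of each other.

\section{Divisorial valuations of the plane}\label{sec2}

\subsection{Centers and multiplicities}
A divisorial valuation $\nu$ of $\PP$ centered at a closed point $p$ is the order of vanishing along the last exceptional divisor of a sequence
\[
X_\nu=X_n\xrightarrow{\pi_n}X_{n-1}\to\cdots\to X_1\xrightarrow{\pi_1}X_0=\PP .
\]
Here $\pi_i$ is the blowup of a point $p_i\in X_{i-1}$, with exceptional divisor $E_i\subset X_i$, where $p_1=p$ and $p_{i+1}\in E_i$. We set $\mathcal C_\nu=\{p_1,\ldots,p_n\}$. By a curve we mean a nonzero effective divisor.

For a divisor $D$ on some $X_i$, let $D^*$ be its total transform on $X_\nu$ and let $\nu(D)$ be the coefficient of $E_n$ in $D^*$. Equivalently, $\nu(D)$ is the value of a local equation of $D$ at the center of $\nu$ on $X_i$. The \emph{multiplicity} $v_i$ is the least value of $\nu$ on the maximal ideal of $p_i$. On $X_i$ that ideal generates the ideal of $E_i$, so
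\begin{equation}\label{vi}
v_i=\nu(E_i).
\end{equation}

We abbreviate $b=\bar\beta_0(\nu)=v_1$, $t=t(\nu)$ and $\delta_0=\delta_0(\nu)$, and we fix a line $H$ with $\nu(H)=t$. If $n=1$, then $H$ is any line through $p$ and $t=b=1$. If $n\geq2$, then $H$ is the \emph{tangent line} of $\nu$, namely the line whose strict transform contains $p_2$, and $t>b$.

\subsection{The volume}
Let $(R,\mathfrak m)$ be the local ring of $\PP$ at $p$, and let $\mathcal P_m=\{h\in R\mid\nu(h)\geq m\}$, with $\nu(0)=\infty$. The \emph{volume} of $\nu$ \cite{ELS} is the positive number
\[
\vol(\nu)=\limsup_{m\to\infty}\frac{2\dim_k(R/\mathcal P_m)}{m^2}.
\]
We write $\omega=\vol(\nu)^{-1}$. For $n\geq2$, all that we need about $\delta_0$ is
\begin{equation}\label{delta}
\delta_0\geq0\qquad\text{and}\qquad\omega\leq2bt+\delta_0t^2 .
\end{equation}
The classical count of the conditions imposed by infinitely near base points \cite[Section 4.7]{Cas} gives the standard formula
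\begin{equation}\label{squares}
\omega=\sum_{i=1}^nv_i^2
\end{equation}
(see \cite{Minimal}). This formula is not used in the proof of Theorem A.

\section{The degree of a curve with prescribed multiplicities}\label{sec3}

We first recall the hypothesis of Theorem A and prove \eqref{key}.

\begin{definition}\label{def}
Given non-negative integers $m_1,\ldots,m_n$, a plane curve $C$ \emph{passes through} $(\mathcal C_\nu,(m_i)_{i=1}^n)$ when the divisor $C^*-\sum_{i=1}^nm_iE_i^*$ is effective.
\end{definition}

\begin{lemma}\label{count}
If a plane curve $C$ of degree $d$ does not contain $H$, then $\nu(C)\leq d\,\omega/t$.
\end{lemma}

\begin{proof}
Put $s=\nu(C)$. We may assume that $s>0$, so $p\in C$. Pick a point $q\in H\setminus C$ and coordinates $(X:Y:Z)$ with $p=(1:0:0)$ and $q=(0:0:1)$. Set $x=Y/X$ and $y=Z/X$. Then $H$ is given by $x=0$. Since $q\notin C$, the curve $C$ has an equation $f\in k[x,y]$ which is monic of degree $d$ in $y$. We have $\nu(x)=t$ and $\nu(f)=s$.

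Repeated division by $f$ shows that $k[x,y]$ is spanned over $k$ by the products
\[
x^if^jy^l,\qquad i,j\geq0,\quad 0\leq l<d .
\]
Their classes span $R/\mathcal P_m$, because $\mathfrak m^m\subseteq\mathcal P_m$, and the class of $x^if^jy^l$ is zero if $it+js\geq m$. Counting the lattice points of a right triangle with legs $m/t$ and $m/s$, we get
\[
\dim_k(R/\mathcal P_m)\leq d\cdot\#\{(i,j)\in\mathbb Z_{\geq0}^2\mid it+js<m\}=\frac{d\,m^2}{2ts}+O(m).
\]
Therefore $1/\omega=\vol(\nu)\leq d/(ts)$.
\end{proof}

The next statement contains Theorem A.

\begin{theorem}\label{th1}
If a plane curve $C$ passes through $(\mathcal C_\nu,(m_i)_{i=1}^n)$, then
\[
\sum_{i=1}^nv_im_i\ \leq\ \nu(C)\ \leq\ \max\left\{t,\frac{\omega}{t}\right\}\deg(C)\ \leq\ \bigl(b+(1+\delta_0)t\bigr)\deg(C).
\]
The last inequality is strict when $n\geq2$.
\end{theorem}

\begin{proof}
By \eqref{vi}, the coefficient of $E_n$ in the effective divisor $C^*-\sum m_iE_i^*$ is $\nu(C)-\sum v_im_i$. This gives the first inequality.

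Both sides of the second inequality are additive in $C$. It holds for $H$ because $\nu(H)=t$, and for every other integral curve by Lemma \ref{count}.

If $n=1$, then $\mathcal P_m=\mathfrak m^m$, so $\omega=t=b=1$ and the last inequality is an equality. If $n\geq2$, then \eqref{delta} and $0<b<t$ give
\[
t<b+(1+\delta_0)t\qquad\text{and}\qquad\frac{\omega}{t}\leq2b+\delta_0t<b+(1+\delta_0)t .\qedhere
\]
\end{proof}

The Seshadri-type constant of $\nu$ \cite{BKMS} is
\[
\hat\mu(\nu)=\lim_{d\to\infty}\frac1d\max\{\nu(C)\mid\deg(C)\leq d\}.
\]
Taking all $m_i=0$ in Theorem \ref{th1}, we obtain the following improvement of the bound $\hat\mu(\nu)\leq b+(1+\delta_0)t$ of \cite{GMMP}.

\begin{corollary}\label{cor}
Every divisorial valuation $\nu$ of $\PP$ satisfies $\hat\mu(\nu)\leq\max\{t,\omega/t\}$.
\end{corollary}

\begin{example}
Both terms of the maximum occur as values of $\hat\mu$. If $\omega\leq t^2$, the multiples of $H$ show that $\hat\mu(\nu)=t$. Now take integers $a\geq2$ and $n>a^2$, and let $C_a$ be the curve $x=y^a$. Let the centers of $\nu$ be the origin and the next $n-1$ infinitely near points on $C_a$. As $C_a$ is smooth at the origin, all $v_i$ equal $1$. Hence $t=a$ and $\omega=\nu(C_a)=n$, and the multiples of $C_a$ show that $\hat\mu(\nu)=n/a=\omega/t$.
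\end{example}

\section{Self-intersections and bounded negativity}\label{sec4}

Let $C$ be a plane curve of degree $d$, and let $e_i$ be the multiplicity of its strict transform at $p_i$. Recall that $d\geq e_1\geq e_2\geq\cdots\geq e_n$ and that $\tilde C=C^*-\sum e_iE_i^*$. In particular,
\[
\tilde C\cdot E_i^*=e_i,\qquad\tilde C^2=d^2-\sum_{i=1}^ne_i^2,\qquad\nu(C)=\sum_{i=1}^nv_ie_i .
\]
For $n=1$, Theorem B only says that $d^2-e_1^2\geq0$. For $n\geq2$, it is contained in the next result. The proof separates the blowups at nodes of the total transform of $H$ from those at its smooth points. This is the usual distinction between subdivisional and sprouting blowups in the theory of open surfaces.

\begin{theorem}\label{th2}
Assume that $n\geq2$. If a plane curve $C$ of degree $d$ does not contain $H$, then
\[
\frac{\tilde C^2}{d^2}\ \geq\ -\frac{\omega-b^2}{t^2}\ >\ -(1+\delta_0).
\]
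\end{theorem}

\begin{proof}
Let $H_i$ be the total transform of $H$ on $X_i$, and let $B_i=(H_i)_{\rm red}$. The divisor $B_i$ has simple normal crossings and shares no component with the strict transform $C_i$ of $C$ on $X_i$. Each $p_i$ lies on $B_{i-1}$. Set
\[
I=\{i\mid p_i\text{ is a node of }B_{i-1}\},\qquad J=\{2,\ldots,n\}\setminus I .
\]
Then $1\notin I$. Moreover $2\in I$, because $H$ is the tangent line.

\emph{The indices in $\{1\}\cup I$.} We have $B_i=\pi_i^*B_{i-1}-E_i$ if $i\in I$, and $B_i=\pi_i^*B_{i-1}$ otherwise. Thus $B_n=H^*-\sum_{i\in I}E_i^*$, and $\tilde C\cdot B_n\geq0$ reads $\sum_{i\in I}e_i\leq d$. Intersecting the strict transforms of $C$ and $H$ on $X_2$ gives $e_1+e_2\leq d$. Since $e_i\leq e_2$ for $i\in I$, it follows that
\begin{equation}\label{nodes}
e_1^2+\sum_{i\in I}e_i^2\leq e_1d+e_2d\leq d^2 .
\end{equation}

\emph{The indices in $J$.} If $i\in J$, then $E_{i-1}$ is the only component of $H_{i-1}$ through $p_i$. Let $c$ be its coefficient in $H_{i-1}$. As $p_i$ is the center of $\nu$ on $X_{i-1}$, we have
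\[
t=\nu(H_{i-1})=c\,v_{i-1},\qquad\text{while}\qquad d=C_{i-1}\cdot H_{i-1}\geq c\,e_i .
\]
Hence $e_i\leq(d/t)\,v_{i-1}$. Since $J\subseteq\{3,\ldots,n\}$, formula \eqref{squares} yields
\begin{equation}\label{smooth}
\sum_{i\in J}e_i^2\leq\frac{d^2}{t^2}\sum_{i=2}^{n}v_i^2=\frac{d^2}{t^2}\,(\omega-b^2).
\end{equation}

Adding \eqref{nodes} and \eqref{smooth} proves the first inequality. The second follows from \eqref{delta}, which gives $\omega-b^2\leq(1+\delta_0)t^2-(t-b)^2$.
\end{proof}

\begin{remark}
Theorem B also implies Theorem A, so the argument of this section alone proves both. Indeed, let $n\geq2$ and let $C\neq H$ be integral. Theorem B says that $\sum e_i^2\leq(2+\delta_0)d^2$. The Cauchy--Schwarz inequality with \eqref{squares}, then \eqref{delta}, and finally the inequality between the geometric and arithmetic means give
\[
\frac{\nu(C)}{d}\leq\sqrt{\omega(2+\delta_0)}\leq\sqrt{(2b+\delta_0t)(2t+\delta_0t)}\leq b+(1+\delta_0)t .
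\]
The resulting bound on $\nu(C)$ also holds for $C=H$, and hence for all curves by additivity. One concludes with $\sum v_im_i\leq\nu(C)$, as in Theorem \ref{th1}.
\end{remark}

\end{document}
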